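\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem*{TheP}{Prototype Result}
\newtheorem*{TheM}{Main Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
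\newcommand{\dbar}{\bar\partial}

\begin{document}

\title[The Spectral Genus of Constrained Willmore Tori]{The Spectral Genus of
  Constrained Willmore Tori in the 4--Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53C42, 53A30, 14H70}


\begin{abstract}
  By a theorem of Bohle, a constrained Willmore torus in $S^4$ that is not of
  holomorphic type has a spectral curve of finite genus $g$. We prove that
  $g\leq C\sqrt{\W+\|\eta\|}$, where $\W$ is the Willmore energy, $\eta$ is
  the Lagrange multiplier, and $C$ is a universal constant. For Willmore tori
  this gives $g\leq C\sqrt{\W}$. The exponent in the general estimate is
  optimal, and the multiplier cannot be omitted: for every even $g\geq 2$ and
  every number strictly between $2\pi^2$ and $8\pi$ we construct an embedded
  constrained Willmore torus in $S^3$ with that spectral genus and that
  energy.
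\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A conformal immersion $f$ of a torus $T^2=\C/\Gamma$ into the conformal
4--sphere is \emph{constrained Willmore} if the Willmore energy $\W$ is
stationary at $f$ under the infinitesimal variations that preserve the
conformal structure \cite{BPP1}. We normalize $\W$ to be $2\pi^2$ on the
Clifford torus. The Euler--Lagrange equation contains a Lagrange multiplier
$\eta$, which amounts to a holomorphic quadratic differential. We write
$\|\eta\|$ for the $L^1$--norm of this differential. Like $\W$, it is M\"obius
invariant. Willmore tori are those which admit the multiplier $\eta=0$.

Every conformal torus in $S^4$ with trivial normal bundle has a spectral curve
\cite{Ta,GS,BLPP}, in general of infinite genus. The main theorem of Bohle
\cite{Bo} concerns constrained Willmore tori that are not Euclidean minimal
with planar ends. Such a torus has finite spectral genus if its normal bundle
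is trivial and is super conformal otherwise. The spectral genus measures how
complicated the theta functions describing the torus are, and the theorem does
not say how large it can be. The model for an answer is an estimate of Ferus,
Leschke, Pedit and Pinkall \cite{FLPP} for tori of constant mean curvature
(CMC).

\begin{TheP}
  A CMC torus in $\R^3$ of spectral genus $g$ satisfies $\W\geq
  \frac\pi4\big((g+2)^2-1\big)$.
\end{TheP}

We prove an estimate of the same order for all tori in the finite type case of
Bohle's theorem.

\begin{TheM}
  There is a universal constant $C$ with the following property. Let $f\colon
  T^2\to S^4$ be a constrained Willmore immersion with Lagrange multiplier
  $\eta$, and assume that $f$ is not Euclidean minimal with planar ends. Then
  either
  \begin{itemize}
  \item $\deg(\perp_f)=0$ and the spectral genus of $f$ satisfies
    \[ g\leq C\sqrt{\W+\|\eta\|}, \]
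    in particular $g\leq C\sqrt\W$ if $f$ is Willmore, or
  \item $\deg(\perp_f)\neq0$ and $f$ is super conformal.
  \end{itemize}
\end{TheM}

The dichotomy is Bohle's, and the estimate is what we add to it. The constant
does not depend on the conformal type of the torus.

The prototype result suggests that $g\leq C\sqrt\W$ should hold for all
constrained Willmore tori. This is false. No function of the energy bounds the
spectral genus, even for embedded tori in $S^3$ whose energy is close to that
of the Clifford torus.

\begin{The}\label{the:B}
  For every even $g\geq2$ and every $\W_0\in(2\pi^2,8\pi)$ there is an
  embedded constrained Willmore torus in $S^3$ of spectral genus $g$ and
  Willmore energy $\W_0$. Its conformal type can be taken arbitrarily close to
  that of the square torus.
\end{The}

Finally, the square root in the main theorem cannot be replaced by a function
of slower growth.

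\begin{The}\label{the:C}
  There are tori as in the first case of the main theorem with arbitrarily
  large spectral genus $g$ and with $\W\leq1000\,g^2$ and $\|\eta\|\leq1$.
\end{The}

We do not determine the best value of $C$, nor the precise growth of $g$ with
$\|\eta\|$ at fixed energy. The closest previous results are the following:
\begin{itemize}
\item The spectral genus is finite for CMC tori (Pinkall, Sterling \cite{PS},
  Hitchin \cite{Hi}), for constrained Willmore tori in $S^3$ (Schmidt
  \cite{S02}), and in $S^4$ (Bohle \cite{Bo}).
\item The energy grows at least quadratically with the spectral genus for
  harmonic tori in $S^2$, CMC tori in $\R^3$ and minimal tori in $S^3$
  \cite{FLPP}. Haskins \cite{Ha} bounds the spectral genus of minimal
  Legendrian tori in $S^5$ in terms of their area.
\item Equivariant constrained Willmore tori in $S^3$ have spectral genus at
  most three (Heller \cite{He}).
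\item CMC tori of arbitrarily large spectral genus exist (Ercolani, Kn\"orrer,
  Trubowitz \cite{EKT}). By the prototype result their energies tend to
  infinity.
\end{itemize}

The proof of the prototype result uses that the holonomy lies in
$\SL_2(\C)$. At a branch point of the spectral curve its eigenvalues are then
$\pm1$. This produces holomorphic sections of a single quaternionic line
bundle, whose number is bounded by the Pl\"ucker formula. For constrained
Willmore tori the holonomy lies in $\SL_4(\C)$, and eigenvalues can collide
anywhere. Moreover, the holonomy need not be unitary for unimodular spectral
parameter $\mu$, because the M\"obius group is not compact. Our proof takes
place on the spectral curve and has three steps:
\begin{itemize}
\item An estimate of the area of the spectral curve by $\W+\|\eta\|$. This is
  where the non--compactness is overcome and where $\eta$ enters.
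\item A square root bound, in terms of area, for the number of times that a
  curve of multipliers can pass through the trivial multiplier.
\item An application of this bound to the quotients of two eigenvalues of the
  holonomy.
\end{itemize}

In Section~\ref{sec:curve} we recall the spectral curve and relate $\eta$ to
the growth of the holonomy. Section~\ref{sec:area} contains the first step and
Section~\ref{sec:proof} the other two. In Section~\ref{sec:data} we construct
tori from spectral data. Section~\ref{sec:embedded} proves Theorem~\ref{the:B}
by opening small handles at rational points of a lemniscate.
Section~\ref{sec:harmonic} proves Theorem~\ref{the:C} using harmonic maps to
$S^2$.

Throughout, $C$ denotes universal constants whose value may change from line
to line.

\section{Constrained Willmore Tori and Their Spectral Curves}
\label{sec:curve}

We collect the results of \cite{Bo,BPP} on which the proof is based and add
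one estimate for the holonomy.

\subsection{The associated family}
We use the notation of \cite[Section~2]{Bo}. The immersion $f$ is a line
subbundle $L$ of the trivial bundle $V=T^2\times\HH^2$, with derivative
$\delta\in\Omega^1\Hom(L,V/L)$. Its mean curvature sphere $S$ splits the
trivial connection into $\nabla=\hat\nabla+A+Q$. Here $\hat\nabla$ commutes
with $S$, the Hopf fields $A$ and $Q$ anti--commute with $S$, and $\im
A\subset L\subset\ker Q$. A Lagrange multiplier is a 1--form $\eta$ with
$\im\eta\subset L\subset\ker\eta$ and $d^\nabla(2{*}A+\eta)=0$. It satisfies
$*\eta=S\eta=\eta S$, and $\eta\delta=\kappa\,dz^2$ for a constant $\kappa$.
With $|T^2|$ denoting the flat area of $\C/\Gamma$, we put
\begin{equation}\label{eq:norms}
  \|\eta\|=|\kappa|\,|T^2| \qquad\textrm{and}\qquad w=\frac{\W}{4|T^2|}.
\end{equation}
Let $A_\circ=A-\frac12{*}\eta$, and let $A_\circ^{(1,0)}$ and
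$A_\circ^{(0,1)}$ be its components with values in $V^+$ and $V^-$, where
$V^\pm=\{v\mid Sv=\pm vi\}$. The associated family consists of the flat
$\SL_4(\C)$--connections
\[ \nabla^\mu=\nabla+(\mu-1)A_\circ^{(1,0)}+(\mu^{-1}-1)A_\circ^{(0,1)},
\qquad \mu\in\C_*. \]

\subsection{The spectral curve}\label{sec:facts}
We write a multiplier $h\in\Hom(\Gamma,\C_*)$ as
\[ h(\gamma)=\exp(a\gamma+b\bar\gamma), \qquad\textrm{and set}\qquad
x=a+\bar b. \]
Then $\log|h(\gamma)|=\Re(x\gamma)$. If $h$ depends holomorphically on a point
of a Riemann surface, then $da$ and $db$ are well defined holomorphic 1--forms
and $x$ is a well defined complex valued harmonic function. We write
$|da|^2=\frac i2da\wedge d\bar a$, regard Laplacians as measures, and put
\[ \fa=|da|^2+|db|^2, \qquad \fm=\min(|da|^2,|db|^2). \]

The spectral curve $\Sigma^\circ$ of a quaternionic holomorphic line bundle of
degree zero over $T^2$ is the normalization $h\colon\Sigma^\circ\to
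\Hom(\Gamma,\C_*)$ of the set of multipliers of its holomorphic sections with
monodromy. It carries a fixed point free anti--holomorphic involution $\rho$
with $h\circ\rho=\bar h$. It is connected or has two components interchanged
by $\rho$, see \cite{BPP}. The spectral curve of $f$ is that of $V/L$, and $g$
is the sum of the genera of its components.

Until the end of Section~\ref{sec:proof}, let $f$ be as in the first case of
the main theorem. We use the following facts.

\begin{enumerate}
\item[(F1)] \cite[Theorem~5.1]{Bo} Adding two points $\infty_+$ and
  $\infty_-=\rho(\infty_+)$ to $\Sigma^\circ$ gives a compact Riemann surface
  $\Sigma$. There is a branched covering $\mu\colon\Sigma\to\CP^1$ of degree 4
  or 2 with $\mu\circ\rho=1/\bar\mu$ which maps $\{\infty_+,\infty_-\}$ to
  $\{\infty,0\}$. The values of $h$ on the fiber over $\mu\in\C_*$ are
  generically distinct. They are the eigenvalues of the holonomy of
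  $\nabla^\mu$, apart from a double eigenvalue $1$ if the degree is 2.
\item[(F2)] \cite[Section~5]{BPP}, going back to \cite{GS}. Near $\infty_+$
  there is a coordinate $1/\zeta$ and a constant $b_0$ such that
  \[ a=\zeta-\bar b_0, \qquad b=b_0-w/\zeta+O(\zeta^{-2}). \]
\end{enumerate}

Let $x_1,\dots,x_4$ be the values of $x$ on the fiber over $\mu\in\C_*$,
counted with multiplicity and completed by two zeros if the degree is 2. Their
sum vanishes, and as an unordered quadruple they are invariant under
$\mu\mapsto1/\bar\mu$. Because $\rho$ acts freely on the fibers over the unit
circle,
\begin{equation}\label{eq:circle}
  (x_1,\dots,x_4)=(y,y,-y,-y) \quad\textrm{for some $y\in\C$, up to order,
    if } |\mu|=1.
\end{equation}

\subsection{Growth of the holonomy}

\begin{Lem}\label{lem:growth}
  $\limsup_{\mu\to\infty}\max_j|x_j|^2/|\mu|\leq|\kappa|/2$.
\end{Lem}

\begin{proof}
  The form $A_\circ^{(1,0)}$ takes values in the complex line bundle
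  $L^+=L\cap V^+$. On $V^+$ it equals $-\frac12{*}\eta$, so it vanishes on
  $L^+$. For $e\in\Gamma(L^+)$ the form $(\nabla-A_\circ)e=\hat\nabla e$ takes
  values in $V^+$ and equals $\delta e$ modulo $L$. Hence
  \begin{equation}\label{eq:alphabeta}
    A_\circ^{(1,0)}(\nabla-A_\circ)e=-\tfrac12({*}\eta)\delta e.
  \end{equation}
  Choose a complement $V'$ of $L^+$ and rescale the first summand of
  $V=L^+\oplus V'$ by $\sqrt\mu$. This constant gauge transformation turns
  $\nabla^\mu=\nabla-A_\circ+\mu A_\circ^{(1,0)}+\mu^{-1}A_\circ^{(0,1)}$ into
  \[ \nabla+\sqrt\mu\,\Phi+O(1), \qquad
  \Phi=\begin{pmatrix}0&\alpha\\ \beta&0\end{pmatrix}. \]
  Here $\alpha$ is the restriction of $A_\circ^{(1,0)}$ to $V'$, and $\beta e$
  is the $V'$--part of $(\nabla-A_\circ)e$. By \eqref{eq:alphabeta}, the value
  of $\Phi$ on any unit tangent vector has spectral radius
  $\sqrt{|\kappa|/2}$.

  Fix $\eps>0$ and a closed geodesic representing $\gamma\in\Gamma$. Near each
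  of its points there is a hermitian metric in which the value of $\Phi$ on
  the unit tangent has norm at most $\sqrt{|\kappa|/2}+\eps$. This condition
  on the metric is convex, so a partition of unity gives such a metric along
  the whole geodesic. Gronwall's inequality yields
  \[ \Re(x_j\gamma)\leq|\gamma|\big(\sqrt{|\kappa|/2}+\eps\big)\sqrt{|\mu|}
  +O(1). \]
  Apply this to finitely many $\gamma$ whose directions are $\eps$--dense, and
  let $\eps\to0$.
\end{proof}

By symmetry, the same bound holds for $|\mu|\max_j|x_j|^2$ as $\mu\to0$. The
connections $\nabla^\mu$ play no further role in the proof of the main
theorem. Replacing $\mu$ by $1/\mu$ if necessary, we may therefore assume that
$\mu(\infty_+)=\infty$.

\section{The Area of the Spectral Curve}
\label{sec:area}

The form $db$ is holomorphic on the half $\{|\mu|\geq1\}$ of $\Sigma$. If the
holonomy is unitary over the unit circle, then $x$ vanishes there, and Stokes'
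theorem expresses the $L^2$--norm of $db$ on this half by the Willmore energy.
In general there is a boundary term. We control it by showing that the power
sums of $x_1,\dots,x_4$ are almost harmonic functions of $\mu$.

\subsection{Main result of the section}

\begin{Pro}\label{pro:area}
  $\int_{|\mu|\geq1}|db|^2\leq C(w+|\kappa|)$.
\end{Pro}

\subsection{The Willmore energy as an excess of area}
The function $x$ descends to a proper map $N\to\C$ on the possibly
non--orientable surface $N=\Sigma^\circ/\rho$. Let $n(X)$ be the number of
preimages in $N$ of $X\in\C$.

\begin{Lem}\label{lem:excess}
  The number $n(X)$ is odd for almost all $X$, and
  \[ 2\int_N\fm+\int_\C(n-1)\leq2\pi w. \]
\end{Lem}

\begin{proof}
  For large $R$ let $N_R$ be the compact part of $N$ bounded by the circle
  $|\zeta|=R$. By (F2) we have $x=\zeta-w/\bar\zeta+O(|\zeta|^{-2})$. Thus $x$
  maps $\partial N_R$ diffeomorphically onto the boundary of a domain
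  $\Omega_R$. Green's formula for $\Delta|x|^2=4\fa$ gives the second of the
  relations
  \begin{equation}\label{eq:asymp}
    |\Omega_R|=\pi R^2-2\pi w+o(1), \qquad \int_{N_R}\fa=\pi R^2+o(1).
  \end{equation}
  The restriction of $x$ to $N_R$ has degree one modulo 2 over $\Omega_R$. The
  absolute value of its Jacobian is $\big||da|^2-|db|^2\big|=\fa-2\fm$. If
  $n_R$ counts preimages in $N_R$, the area formula gives
  \[ 2\int_{N_R}\fm+\int_{\Omega_R}(n_R-1)\leq2\pi w+o(1). \]
  The integrands are non--negative, and we let $R\to\infty$.
\end{proof}

For $r\geq1$ put
\[ \cD(r)=\int_{1\leq|\mu|\leq r}\fa. \]
Call $r>1$ \emph{regular} if $\mu$ has no branch value of modulus $r$.

\begin{Lem}\label{lem:parity}
  Let $r$ be regular. If $x$ maps $\{|\mu|=r\}$ into the union $\Omega$ of two
  closed discs of radius $d$, then $\cD(r)\leq2\pi d^2+2\pi w$.
\end{Lem}

\begin{proof}
  The image of $\{1\leq|\mu|\leq r\}$ in $N$ is a compact surface with
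  boundary $\{|\mu|=r\}$. Let $n'$ count preimages in this surface. The
  complement of $\Omega$ is connected and unbounded, so $n'$ is even almost
  everywhere on it. As $n$ is odd, we get $n'\leq n-1$ outside $\Omega$. Hence
  $\cD(r)\leq2\int_N\fm+\int_\C n'\leq2\pi w+|\Omega|$.
\end{proof}

\subsection{Growth of the area}

\begin{Lem}\label{lem:D}
  $\cD(r)\leq C(w+|\kappa|)\,r$ for all $r\geq1$.
\end{Lem}

\begin{proof}
  By Lemmas~\ref{lem:growth} and~\ref{lem:parity}, the positive number
  $\Lambda=\sup_{r\geq1}\cD(r)/r$ is finite. The lattice is not used in what
  follows. We may thus multiply $a$ and $b$ by a positive constant, and $w$
  and $\kappa$ by its square, so that $\Lambda=1$. We assume
  $w+|\kappa|\leq\eps^2<1$ and derive a contradiction if $\eps$ is smaller
  than a universal constant. Write $\mu=re^{i\theta}$, and let $\|\cdot\|_r$
  be the root mean square over the circle of radius $r\geq1$.

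  \emph{Step 1: power sums are almost harmonic.} Let $F$ be a monic polynomial
  of degree $l+2$ with $l\in\{0,1,2\}$. The function $u=\sum_jF(x_j)$ is
  continuous on $\C_*$ and invariant under $\mu\mapsto1/\bar\mu$. Its
  Laplacian is the push forward under $\mu$ of the measure $\Delta F(x)$,
  whose modulus is $4|F''(x)||da||db|$. Lemma~\ref{lem:excess} and the
  Cauchy--Schwarz inequality give
  \[ \int_{1\leq|\mu|\leq r}|da||db|\leq\sqrt{\pi w\,\cD(r)}\leq
  C\eps\sqrt r. \]
  Suppose that, for some $c\geq0$ and all $r\geq1$,
  \begin{equation}\label{eq:hyp}
    |F''(x_j)|\leq CM(r)^l \quad\textrm{on } \{1\leq|\mu|\leq r\},
    \qquad\textrm{where } M(r)=c+\sqrt r.
  \end{equation}
  With $E(t)=\frac1{2\pi}(\log|1-t|+\Re t)$ define
  \[ v(\mu)=\int_{|\nu|>1}\Big(E\Big(\frac\mu\nu\Big)+
  E\Big(\frac1{\bar\mu\nu}\Big)\Big)\,\Delta u(\nu). \]
  The norm $\|\cdot\|_r$ of the kernel is at most
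  $C\min(r/|\nu|,r^2/|\nu|^2)$. Moreover,
  $\min(r/s,r^2/s^2)M(s)^l\leq(r/s)M(r)^l$. Summation over the annuli
  $s\leq|\nu|\leq2s$ with $s=1,2,4,\dots$ therefore gives
  \begin{equation}\label{eq:v}
    \|v\|_r\leq C\eps\,rM(r)^l.
  \end{equation}
  The difference $u-v$ is harmonic on $\C_*$ and invariant under
  $\mu\mapsto1/\bar\mu$, so
  \[ u-v=\sum_{k\in\Z}\alpha_k(r^k+r^{-k})e^{ik\theta}. \]
  Lemma~\ref{lem:growth} and \eqref{eq:v} give
  $\limsup_{r\to\infty}r^{-1-l/2}\|u-v\|_r\leq C\eps$. Thus
  \begin{equation}\label{eq:alpha}
    \alpha_k=0 \textrm{ for } |k|>1+l/2, \qquad
    |\alpha_k|\leq C\eps \textrm{ for } |k|=1+l/2.
  \end{equation}

  \emph{Step 2: three power sums.} For $F=X^2$ the hypothesis \eqref{eq:hyp}
  is trivial. Choose $x_0\in\C$ with $4x_0^2=2\alpha_0$, where $\alpha_0$
  belongs to this $F$. Let $c=|x_0|$ and put
  \[ u_2=\sum_j(x_j^2-x_0^2), \qquad u_3=\sum_jx_j^3, \qquad
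  u_4=\sum_j(x_j^2-x_0^2)^2. \]
  We claim that
  \begin{equation}\label{eq:u}
    \|u_{l+2}\|_r\leq C\eps\,rM(r)^l, \qquad l=0,1,2.
  \end{equation}
  For $l=0$ this follows from \eqref{eq:v} and \eqref{eq:alpha}.

  Let $\varphi(r)$ be the mean of the subharmonic function $\sum|x_j|^2$ over
  the circle of radius $r$. On the unit circle we have
  $\sum|x_j|^2=|\sum x_j^2|$ by \eqref{eq:circle}, so $\varphi(1)\leq4c^2+C$.
  Green's formula and the symmetry give
  $r\varphi'(r)=\frac2\pi\cD(r)\leq r$. Hence $\varphi(r)\leq CM(r)^2$, and
  the mean value inequality shows that
  \begin{equation}\label{eq:sup}
    |x_j|\leq CM(r) \quad\textrm{on } \{1\leq|\mu|\leq r\}.
  \end{equation}
  So \eqref{eq:hyp} holds for $F=X^3$ and for $F=(X^2-x_0^2)^2$. By
  \eqref{eq:circle} we have $u_3=0$ and $u_4=u_2^2/4$ on the unit circle.
  Taking Fourier coefficients there and using \eqref{eq:v} gives
  $|\alpha_k|\leq C\eps M(1)^l$ in both cases. We use this for $|k|\leq1$ and
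  \eqref{eq:alpha} for the other $k$, and \eqref{eq:u} follows.

  \emph{Step 3: all $x_j$ are close to $\pm x_0$.} Given $r_0\geq1$, there is
  a regular $r\in[r_0,2r_0]$ such that, on the circle of radius $r$,
  \begin{equation}\label{eq:good}
    \int_0^{2\pi}\sum_j|\partial_\theta x_j|^2\,d\theta\leq C\cD(2r_0)\leq Cr.
  \end{equation}
  By \eqref{eq:u}, outside a set of angles of measure $C\eps$ we have
  $|u_{l+2}|\leq\sqrt\eps\,rM(r)^l$ for $l=0,1,2$. Since $\sum x_j=0$,
  Newton's identities give
  \[ \prod_j(X-x_j)=(X^2-x_0^2)^2-\frac{u_2}2(X^2-x_0^2)-\frac{u_3}3X
  +\frac{u_2^2}8-\frac{u_4}4. \]
  Inserting $X=x_j$ and using \eqref{eq:sup}, we obtain
  $|x_j^2-x_0^2|\leq C\eps^{1/4}\sqrt r\,(c+\sqrt r)$ outside the exceptional
  set. The distance $d_j$ from $x_j$ to $\{\pm x_0\}$ satisfies
  $d_j\max(d_j,c)\leq|x_j^2-x_0^2|$. Distinguishing the cases $c\geq\sqrt r$
  and $c<\sqrt r$, we conclude that $d_j\leq C\eps^{1/8}\sqrt r$. By
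  \eqref{eq:good}, each $x_j$ varies by at most $C\sqrt{\eps r}$ on an arc of
  angle $C\eps$. The bound on $d_j$ therefore holds on the whole circle.

  Lemma~\ref{lem:parity} now yields $\cD(r_0)\leq\cD(r)\leq C\eps^{1/4}r_0$
  for every $r_0\geq1$. For small $\eps$ this contradicts $\Lambda=1$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:area}}
As in \eqref{eq:good}, there is a regular $r\in[1,2]$ for which the closed
curves $x(\{|\mu|=r\})$ have total length at most $C\sqrt{\cD(2)}$. The signed
area $I$ which they enclose satisfies $|I|\leq C\cD(2)$. Let $Y_R$ be the set
$\{|\mu|\geq r\}$ with the disc $\{|\zeta|>R\}$ removed. It injects into
$N_R$. Stokes' theorem and \eqref{eq:asymp} give
\[ \int_{Y_R}|da|^2-|db|^2=\pi R^2-2\pi w-I+o(1), \qquad
\int_{Y_R}|da|^2+|db|^2\leq\pi R^2+o(1). \]
Subtracting and letting $R\to\infty$ gives $\int_{|\mu|\geq r}|db|^2\leq\pi
w+C\cD(2)$. The integral over $\{1\leq|\mu|\leq r\}$ is at most $\cD(2)$, and
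Lemma~\ref{lem:D} completes the proof. \qed

\section{The Main Theorem and its Proof}
\label{sec:proof}

The next proposition replaces the Pl\"ucker formula. Its proof follows the
usual principle for Lelong numbers \cite{De}: one integrates the Laplacian of
a function with a logarithmic pole. The test functions are chosen so that the
constant does not degenerate with the lattice.

\subsection{Counting trivial multipliers}

\begin{Pro}\label{pro:count}
  Let $X$ be a compact, possibly disconnected Riemann surface with finitely
  many punctures. Let $h\colon X\to\Hom(\Gamma,\C_*)$ be holomorphic and not
  identically $1$ on any component. Assume that $a$ and $b$ are single valued
  near each puncture, that one of them is holomorphic there, and that the
  other has a pole. Let $k$ be the sum of the pole orders and $E=\int_X\fm$.
  Then
  \[ \#h^{-1}(1)\leq C\big(k+\sqrt{k\,|T^2|\,E}\,\big). \]
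\end{Pro}

\begin{proof}
  On a component without punctures $h$ is constant, so we discard such
  components and assume $k\geq1$. The product $|T^2|E$ is invariant under
  rescaling of $z$. We may therefore assume that $\Gamma=\Z+\tau\Z$ with
  $T:=\Im\tau=|T^2|\geq\sqrt3/2$. Put $\xi=a+b$ and $\upsilon=i(a-b)$. The
  values of $h$ on the generators $1$ and $\tau$ are $e^\xi$ and
  $e^{\xi\Re\tau+T\upsilon}$. Moreover,
  \begin{equation}\label{eq:compare}
    x=\Re\xi-i\Re\upsilon, \qquad \fa+|d\upsilon|^2\leq C(|d\xi|^2+\fm).
  \end{equation}
  For $R\geq2$ let $\chi=R^4(R^2+|x|^2)^{-2}$. As $x$ is harmonic,
  $|\Delta\chi|\leq CR^{-2}\chi\,\fa$. If $u$ is a bounded function of
  $\xi\in\C/2\pi i\Z$ with bounded first and second derivatives, Green's
  formula has no boundary terms at the punctures and gives
  \begin{equation}\label{eq:green}
    \Big|\int\chi\,\Delta u\Big|\leq\frac C{R^2}\int|u|\,\chi\,\fa.
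  \end{equation}

  \emph{Step 1: area.} Differentiation gives
  \[ \tfrac14R^2\Delta\log(R^2+|x|^2)\geq\chi\,\fa-2\sqrt\chi\,|da||db|\geq
  \tfrac12\chi\,\fa-2\fm. \]
  The integral of the left hand side is $\pi kR^2$, so
  \begin{equation}\label{eq:chiarea}
    \int\chi\,\fa\leq2\pi kR^2+4E.
  \end{equation}

  \emph{Step 2: the number of sheets over small $\xi$--discs.} For $0<r\leq1$
  put
  \[ Z_r=r^{-2}\int_{|\xi|\leq r}\chi\,|d\xi|^2, \]
  where $\xi$ is the principal branch. Apply \eqref{eq:green} to
  $u=\sqrt{1+s^2}-\sqrt{R^2+s^2}$ with $s=\Re\xi$. We have $|u|\leq R$ and
  $\Delta u\geq((1+s^2)^{-3/2}-R^{-1})|d\xi|^2$. With \eqref{eq:chiarea} this
  gives $Z_1\leq C(kR+E/R)$.

  Let $G(t)=\log|t|+\frac12(1-|t|^2)$ for $|t|\leq1$ and $G(t)=0$ otherwise.
  Then $G\leq0$, and $\Delta G$ is $2\pi\delta_0$ minus twice the Lebesgue
  measure of the unit disc. Put $\eps=(2T)^{-1/2}$ and
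  $Z^*=\sup_{\eps\leq r\leq1}Z_r$. For $r\in[\eps,1]$ consider
  $u=G(\xi)-G(\xi/r)$. It is supported in $\{|\xi|\leq1\}$, where
  $|u|\leq1-\log\max(|\xi|,r)$, and $\int\chi\,\Delta u=2(Z_r-Z_1)$. Also
  \[ \int|u|\,\chi\,|d\xi|^2\leq Z_1+\int_r^1tZ_t\,dt\leq2Z^*. \]
  So \eqref{eq:compare} and \eqref{eq:green} give $Z^*\leq
  Z_1+CR^{-2}(Z^*+(1-\log\eps)E)$. For $R$ larger than a universal constant
  $R_0\geq2$ we can absorb $Z^*$, and we get
  \begin{equation}\label{eq:Z}
    Z_\eps\leq C(kR+TE/R).
  \end{equation}

  \emph{Step 3: a compactly supported function with logarithmic poles.} Let
  $\psi\leq0$ be the even $C^1$--function on $\R$ that vanishes outside
  $[-TR,TR]$ and satisfies $\psi''=2\cdot\mathbf 1_{[-1,1]}-2/(TR)$ inside. On
  the cylinder $\C/2\pi i\Z$ the function $G_1(t)=G(t)+\psi(\Re t)$ is
  non--positive and vanishes for $|\Re t|\geq TR$. It has a logarithmic pole
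  at $0$, and its Laplacian has density at least $-2/(TR)$.

  Where $|\xi|<\pi$, the quantity $T\upsilon$ is well defined modulo $2\pi
  i\Z$. There we set
  \[ u=\max\big(G(\xi/\eps),G_1(T\upsilon)\big), \]
  and we extend $u$ by zero. Its support lies in the compact set
  $K=\{|\xi|\leq\eps,\ |\Re\upsilon|\leq R\}$, on which $\chi\geq1/9$. The
  maximum of subharmonic functions is subharmonic, so the measure
  \[ \Delta u+2\eps^{-2}|d\xi|^2+2TR^{-1}|d\upsilon|^2 \]
  is non--negative. At a point with $h=1$ we have $u\leq\log|t|+O(1)$ in a
  centered coordinate $t$, so the measure has an atom of mass at least $2\pi$
  there. Because $\int_K\Delta u=0$, we obtain from \eqref{eq:compare} and
  \eqref{eq:Z} that
  \[ \#h^{-1}(1)\leq CZ_\eps+C\,\frac TR\,(\eps^2Z_\eps+E)\leq
  C\Big(kR+\frac{TE}R\Big). \]
  Now take $R=R_0+\sqrt{TE/k}$.
\end{proof}

\subsection{Proof of the main theorem}
The case $\deg(\perp_f)\neq0$ is contained in \cite[Theorem~5.1]{Bo}. Let
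$\deg(\perp_f)=0$. Normalize the curve
\[ \{(P,P')\in\Sigma\times\Sigma\mid\mu(P)=\mu(P')\} \]
and omit the diagonal components. The result $X$ has two projections to
$\Sigma$, each of degree at most 3. On $X$ consider the multiplier $\tilde
h=h(P)/h(P')$, for which $\tilde a=a(P)-a(P')$ and $\tilde b=b(P)-b(P')$. By
(F1) it is not identically $1$ on any component.

Over $\mu=\infty$ the function $\tilde a$ is meromorphic and $\tilde b$ is
holomorphic, and over $\mu=0$ the roles are exchanged. If we puncture $X$ at
their poles, Proposition~\ref{pro:count} applies with $k\leq12$. The symmetry
$\rho$ and Proposition~\ref{pro:area} give
\[ E\leq\int_{|\mu|\geq1}|d\tilde b|^2+\int_{|\mu|\leq1}|d\tilde a|^2\leq
24\int_{\{|\mu|\geq1\}\subset\Sigma}|db|^2\leq C(w+|\kappa|). \]
By \eqref{eq:norms}, the number $m$ of points with $\tilde h=1$ thus satisfies
$m\leq C(1+\sqrt{\W+\|\eta\|})$.

If $P\in\Sigma$ is a ramification point of $\mu$ over $\C_*$, then $X$ has a
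point over $(P,P)$, and $\tilde h=1$ there. So there are at most $m$ such
points $P$, and the total branching order of $\mu$ is at most $3m+6$. By the
Riemann--Hurwitz formula it is at least $2g$. Since $\W\geq4\pi$, the estimate
follows. \qed

\section{Constrained Willmore Tori from Spectral Data}
\label{sec:data}

The examples in Theorems~\ref{the:B} and~\ref{the:C} are built from their
spectral curves. We use Krichever's method of Baker--Akhiezer functions
\cite{Kr}, which was applied to tori in \cite{Ta,S02}. The idea of detecting
critical points by a meromorphic function on the spectral curve is due to
Schmidt \cite{S02}.

\subsection{The Dirac operator}
By \emph{spectral data} for a lattice $\Gamma$ we mean the following.
\begin{enumerate}
\item[(S1)] A compact connected Riemann surface $\Sigma$ of genus $g$ with a
  fixed point free anti--holomorphic involution $\rho$, and points $\infty_+$
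  and $\infty_-=\rho(\infty_+)$. We require that no meromorphic function
  $\varphi$ of degree less than $g$ satisfies
  $\varphi\circ\rho=-1/\bar\varphi$.
\item[(S2)] A holomorphic map
  $h\colon\Sigma\setminus\{\infty_\pm\}\to\Hom(\Gamma,\C_*)$ with
  $h\circ\rho=\bar h$ such that, near $\infty_+$, the function $a$ has a
  simple pole and $b=-w/a+O(a^{-2})$ for a constant $w$. Near $\infty_-$ we
  use the branch $b=\overline{a\circ\rho}$.
\item[(S3)] A holomorphic line bundle $\cL$ of degree $g+1$ which is
  quaternionic, that is, carries an anti--holomorphic, anti--linear lift $\bj$
  of $\rho$ with $\bj^2=-1$.
\end{enumerate}

\begin{Lem}\label{lem:BA}
  Given spectral data, there is a smooth function $q$ on $T^2$ such that the
  quaternionic holomorphic line bundle of degree zero defined by
  \[ D=\begin{pmatrix}\dbar&-\bar q\\ q&\partial\end{pmatrix} \]
  has spectral curve $\Sigma\setminus\{\infty_\pm\}$ and Willmore energy
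  $4\int|q|^2=4w|T^2|$. Every $P\neq\infty_\pm$ determines, up to scale, a
  solution $\psi(\cdot,P)$ of $D\psi=0$ with multiplier $h(P)$. The solutions
  belonging to distinct points are linearly independent over $\C$.
\end{Lem}

\begin{proof}
  A quaternionic line bundle of degree $g-1$ on $\Sigma$ has no holomorphic
  section $s\neq0$, because $\varphi=\bj s/s$ would violate (S1). Trivialize
  $\cL$ near $\infty_\pm$ by sections $e$ and $\bj e$. For $z\in\C$ consider
  the holomorphic sections of $\cL$ on $\Sigma\setminus\{\infty_\pm\}$ which
  become holomorphic at $\infty_+$ when multiplied by $e^{-az}$, and at
  $\infty_-$ when multiplied by $e^{-b\bar z}$. They are the sections of a
  quaternionic line bundle $\cL_z$ of degree $g+1$. As
  $\cL_z(-\infty_+-\infty_-)$ has no cohomology, evaluation at $\infty_\pm$
  identifies $H^0(\cL_z)$ with $\C^2$. The resulting basis $\psi_1$,
  $\psi_2=\bj\psi_1$ depends smoothly on $z$ and has expansions
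  \begin{align*}
    \psi_1&=e^{az}(1+\xi/a+\dots), & \psi_2&=e^{az}(-q/a+\dots)
    &&\textrm{at }\infty_+,\\
    \psi_1&=e^{b\bar z}(\bar q/b+\dots), & \psi_2&=e^{b\bar z}(1+\dots)
    &&\textrm{at }\infty_-.
  \end{align*}
  Put $\psi=(\psi_1,\psi_2)^T$. Comparing values at $\infty_\pm$ gives
  $D\psi=0$ and $\psi(z+\gamma)=h(\gamma)\psi(z)$. Hence $q$ is periodic,
  $\dbar\xi=-|q|^2$, and $\xi(z+\gamma)=\xi(z)-w\bar\gamma$. This shows that
  $\int|q|^2=w|T^2|$.

  The derivatives $\partial^l\psi_1$ and $\dbar^l\psi_2$ at $z=0$ span all
  meromorphic sections of $\cL$ with poles only at $\infty_\pm$. Such sections
  take arbitrary values at finitely many other points, which proves the linear
  independence.

  The map $h$ now lifts to a proper, $\rho$--equivariant map into the spectral
  curve of $D$. Its image is a $\rho$--invariant component, so it is onto. For
  large $X\in\C$ the set $x^{-1}(X)$ consists of two points $P$ and $\rho P$,
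  whose multipliers are in general different. So the lift has degree one.
\end{proof}

\subsection{The immersion}

\begin{Pro}\label{pro:torus}
  Consider spectral data with $4w|T^2|<8\pi$. Let $\mu$ be a meromorphic
  function of degree 4 on $\Sigma$ with $\mu\circ\rho=1/\bar\mu$ and with a
  multiple pole at $\infty_+$. Assume that $Z=\mu^{-1}(1)$ consists of four
  distinct points, at which $h$ takes one and the same value
  $h_0\in\Hom(\Gamma,\{\pm1\})$.
  \begin{itemize}
  \item[a)] There is a constrained Willmore embedding $f\colon T^2\to S^4$
    with trivial normal bundle, spectral genus $g$, and $\W=4w|T^2|$.
  \item[b)] Let $\sigma$ be a holomorphic involution which preserves $\mu$,
    fixes $\infty_\pm$, and changes the signs of $a$ and $b$ near these
    points. If $\cL\otimes\sigma^*\cL\cong K_\Sigma(Z)$, then $f$ takes values
    in a round 3--sphere.
  \end{itemize}
\end{Pro}

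\begin{proof}
  a) Twist the bundle of Lemma~\ref{lem:BA} by the flat real line bundle with
  holonomy $h_0$. This changes neither the energy nor the spectral genus. As
  $Z$ is $\rho$--invariant, the sections $\psi(\cdot,P)$ with $P\in Z$ span a
  linear system $H$ of quaternionic dimension two. By the Pl\"ucker formula
  \cite{FLPP}, a degree zero bundle that has a non--trivial holomorphic
  section with $l$ zeros, counted with multiplicity, has energy at least $4\pi
  l$. So every non--trivial section in $H$ has at most one zero, and this zero
  is simple. Hence $H$ has no base points, and its Kodaira map \cite{FLPP} is
  a conformal embedding $f\colon T^2\to\HP^1$ whose bundle $V/L$ is the given
  one.

  By Serre duality, the bundle $K_\Sigma\otimes\cL_z^{-1}(\infty_++\infty_-)$
  has no cohomology. So
  $K_\Sigma\otimes\cL_z^{-1}(2\infty_++2\infty_-)$ has a basis of sections
  with
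  \begin{align*}
    \phi_1&=e^{-az}(1+\dots)\,da, & \phi_2&=e^{-az}(\bar q/a+\dots)\,da
    &&\textrm{at }\infty_+,\\
    \phi_1&=e^{-b\bar z}(q/b+\dots)\,db, & \phi_2&=e^{-b\bar z}(-1+\dots)\,db
    &&\textrm{at }\infty_-.
  \end{align*}
  Here the coefficients $q$ and $\bar q$ follow from the residue theorem for
  $\psi_2\phi_1$ and $\psi_1\phi_2$. As before, $\phi=(\phi_1,\phi_2)^T$ has
  multiplier $h^{-1}$ and satisfies $\dbar\phi_1=q\phi_2$ and
  $\partial\phi_2=-\bar q\phi_1$. Thus it lies in the kernel of the transpose
  of $D$.

  The entries of $\psi\phi^T$ are differentials on $\Sigma$ with at most
  double poles at $\infty_\pm$ and no other poles. Each diagonal entry has
  only one pole and therefore no residue. The function $\mu/(\mu-1)$ is
  $1+O(a^{-2})$ at $\infty_+$ and $O(b^{-2})$ at $\infty_-$, and its poles are
  the points of $Z$. The residue theorem gives
  \begin{equation}\label{eq:EL}
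    \sum_{P\in Z}\Res_P\frac\mu{\mu-1}\,\psi\phi^T=
    \begin{pmatrix}0&\bar q\\ -q&0\end{pmatrix}.
  \end{equation}

  Let $f_t$ be a variation of $f$ whose induced conformal structure is
  stationary at $t=0$. Identify the bundles $V/L_t$, together with their
  complex structures, with $V/L$. The derivative $\dot D$ of the holomorphic
  structures is then an operator of order zero with off--diagonal entries
  $-\dot{\bar q}$ and $\dot q$, and $\dot\W=4\int(\dot q\bar q+q\dot{\bar
    q})$. Constant sections of $V$ project to holomorphic sections of every
  $V/L_t$. So for $P\in Z$ we have $\dot D\psi(\cdot,P)=-D\dot\psi$ for some
  section $\dot\psi$, and hence
  \[ \int_{T^2}\phi(\cdot,P)^T\dot D\,\psi(\cdot,P)=0. \]
  Multiply \eqref{eq:EL} by $\dot D$, take the trace and integrate. As the
  poles in $Z$ are simple, this gives $\dot\W=0$.

  b) The isomorphism assigns to sections $s$, $s'$ of $\cL$ a differential
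  $\langle s,s'\rangle=s\cdot\sigma^*s'$ with at most simple poles in $Z$. The
  pairings $\sigma^*\langle s',s\rangle$ and $\langle s,s'\rangle$ differ by a
  constant factor, and evaluation at the fixed point $\infty_+$ shows that it
  is $-1$. So $\sum_{P\in Z}\Res_P\langle s,s'\rangle$ is a non--zero skew
  form on $H^*=\bigoplus_{P\in Z}\cL_P$.

  The annihilator of $L_z\subset H$ is spanned by the restrictions of
  $\psi_1(z,\cdot)$ and $\psi_2(z,\cdot)$ to $Z$. It is isotropic by the
  residue theorem, because the exponential factors cancel in
  $\langle\psi_1,\psi_2\rangle$. Thus $f$ satisfies a non--trivial linear
  equation in the Pl\"ucker coordinates, in which $\HP^1$ is a real quadric of
  signature $(5,1)$. The real or the imaginary part of this equation defines a
  round 3--sphere containing $f$.
\end{proof}

\section{Embedded Tori of Arbitrarily Large Spectral Genus}
\label{sec:embedded}

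We prove Theorem~\ref{the:B} for $g=2n$. The spectral curve of the Clifford
torus consists of two planes joined by one neck. We add $2n$ further necks.
The function $\mu$ forces them to lie close to a lemniscate, and periodicity
forces them to lie close to a lattice. Rational points of the lemniscate
satisfy both conditions to leading order, and the sizes of the necks correct
the next order.

\subsection{The curves}
Let $\ell(\zeta)=\log(1+i\zeta^2)$. The lemniscate $\Re\ell=0$ contains the
points $2u/(1-iu^2)$ with $u\in\R$. Choose distinct points $\hat
p_1,\dots,\hat p_n\in\Q(i)$ of this form close to $1+i$, which corresponds to
$u=1$. How close they have to be is decided in Section~\ref{sec:solve}. The
parameters of the construction are a small $\eps>0$, points $p_j$ near $\hat
p_j$, and numbers $s_j>0$, for $j=1,\dots,n$. We put
\[ p_0=0, \quad s_0=1, \quad p_{-j}=-p_j, \quad s_{-j}=s_j, \qquad
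m_j=\eps^2s_j \quad (|j|\leq n), \]
and extend the notation $\hat p_j$ in the same way.

Take two Riemann spheres with coordinates $\zeta$ and $\omega$, and call their
points at infinity $\infty_+$ and $\infty_-$. Remove the discs of radius
$\sqrt{m_j}$ about $\zeta=p_j$ and $\omega=\bar p_j$, and glue by
\[ (\zeta-p_j)(\omega-\bar p_j)=-m_j. \]
The resulting surface $\Sigma$ has genus $g=2n$. It carries the involutions
$\rho\colon(\zeta,\omega)\mapsto(\bar\omega,\bar\zeta)$ and
$\sigma\colon(\zeta,\omega)\mapsto(-\zeta,-\omega)$. The first interchanges
the sheets and is antipodal on each gluing circle, so it has no fixed points.

\begin{Lem}
  If the $s_j$ stay bounded, then $\Sigma$ satisfies {\rm(S1)} for small
  $\eps$.
\end{Lem}

\begin{proof}
  Suppose that $\varphi\colon\Sigma\to S^2$ is holomorphic of degree less than
  $g$ and intertwines $\rho$ with the antipodal map. The moduli of the $g+1$
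  necks tend to infinity as $\eps\to0$. By the length--area inequality, the
  half of each neck in the $\zeta$--sheet contains a circle whose image lies
  in a disc of radius $o(1)$. Cap off the annulus between this circle and its
  image under $\rho$, and map the caps equivariantly into this disc and its
  antipode. This gives an odd map $S^2\to S^2$, which is onto by the
  Borsuk--Ulam theorem. So $\varphi$ has area at least $4\pi-o(1)$ on each
  neck. But its total area is less than $4\pi g$.
\end{proof}

We construct functions on $\Sigma$ by the standard expansion for plumbed
surfaces, cf.~\cite{Fay}. Fix small discs of equal radius about the $\hat p_j$
whose closures are disjoint and avoid the zeros of $1+i\zeta^2$. Let $f_+$ be
a bounded holomorphic function on these discs and $f_-$ one on the conjugate
discs. For bounded holomorphic functions $R_j^+$ on the $j$--th disc and
$R_j^-$ on its conjugate, consider the linear system
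\[ R_j^+=f_++\sum_{k\neq j}U_k^+, \qquad
U_k^+(\zeta)=R_k^-\Big(\bar p_k-\frac{m_k}{\zeta-p_k}\Big)-R_k^-(\bar p_k), \]
together with the equations obtained by interchanging $(+,\zeta,p)$ and
$(-,\omega,\bar p)$. The operator on the right has norm $O(\eps^2)$. So there
is a unique solution. It is real analytic in $(\eps^2,s,p)$, including at
$\eps=0$, and
\begin{equation}\label{eq:R}
  R_j^+=f_+-\sum_{k\neq j}\frac{m_kf_-'(\bar p_k)}{\zeta-p_k}+O(\eps^4),
  \qquad
  R_j^-=f_--\sum_{k\neq j}\frac{m_kf_+'(p_k)}{\omega-\bar p_k}+O(\eps^4).
\end{equation}
On the $j$--th neck, the functions $u_\pm=f_\pm+\sum_kU_k^\pm$ differ by the
constant
\begin{equation}\label{eq:jump}
  u_+-u_-=R_j^+(p_j)-R_j^-(\bar p_j).
\end{equation}
By uniqueness, the solution inherits the symmetries of $f_\pm$ under $\rho$
and $\sigma$.

\subsection{The function $\mu$ and the multiplier}
First take $f_+=\ell+\lambda$ and $f_-(\omega)=-\overline{f_+(\bar\omega)}$.
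We use even branches of $\ell$ with $\ell(0)=0$. The constant $\lambda$ does
not affect the $U_k^\pm$, and we choose it so that $R_0^+(0)=0$. By
\eqref{eq:R},
\[ \lambda=\sum_{k\neq0}m_k\overline{\ell'(p_k)}/p_k+O(\eps^4). \]
The jumps \eqref{eq:jump} equal $2\Re R_j^+(p_j)$. They all vanish if
\begin{equation}\label{eq:E1}
  \Re R_j^+(p_j)=\Re\Big(\ell(p_j)+\lambda+\sum_{k\neq j}
  \frac{m_k\overline{\ell'(p_k)}}{p_j-p_k}\Big)+O(\eps^4)=0,
  \qquad j=1,\dots,n.
\end{equation}
In that case $\mu=\exp u_\pm$ is a meromorphic function on $\Sigma$. On the
$\zeta$--sheet it equals $e^\lambda(1+i\zeta^2)\exp\sum U_k^+$. It is
$\sigma$--invariant, satisfies $\mu\circ\rho=1/\bar\mu$, has degree 4, and has
a double pole at $\infty_+$.

On the central circle $\zeta=-\bar\omega=\eps e^{i\theta}$ we have
\[ u_+=2i\Im R_0^+(\zeta)=2i\eps^2\big(\cos2\theta+O(\eps^2)\big). \]
Whether or not \eqref{eq:E1} holds, this vanishes at points $P_1$, $P_2$ with
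$\theta=\pm\pi/4+O(\eps^2)$, and at $\sigma P_1$ and $\sigma P_2$. If
\eqref{eq:E1} holds, these four points form the fiber $Z=\mu^{-1}(1)$.

Next take $f_+=\zeta$ and $f_-=0$. Call the resulting pair of functions $a$,
and put $b=\overline{a\circ\rho}$. Both are odd under $\sigma$. The jumps of
$a$ are
\begin{equation}\label{eq:c}
  c_j=p_j+\sum_{k\neq j}\frac{m_k}{\bar p_j-\bar p_k}+O(\eps^4),
\end{equation}
with $c_0=0$ and $c_{-j}=-c_j$, and those of $b$ are $-\bar c_j$. At
$\infty_+$ we have $b=-w/a+O(a^{-2})$ with $w=\sum_km_k+O(\eps^4)$. On the
central circle $\rho$ coincides with $\sigma$, so $b=-\bar a$ there.

Define a real linear map $B\colon\C\to\C$ by
\[ \sqrt2\,\eps B(1)=a(P_1)+a(P_2), \qquad \sqrt2\,\eps B(i)=a(P_1)-a(P_2), \]
and put
\[ \Gamma'=\sqrt2\,\eps B(\Z[i]), \qquad
\Gamma=\{\gamma\mid\Im(c\gamma)\in\pi\Z\textrm{ for all }c\in\Gamma'\}. \]
By parity, $\eps^{-2}u_+$ and $\eps^{-1}a$ on the central circle are analytic
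in $\eps^2$, and so is $B$. By \eqref{eq:R}, the necks contribute additively
to the first order term. Hence
\begin{equation}\label{eq:B}
  B=\Id+\eps^2\Big(B_0+\sum_{k=1}^ns_kB_1(p_k)\Big)+O(\eps^4)
\end{equation}
with a constant $B_0$ and a function $B_1$ that is continuous near $1+i$. We
also have $|T^2|=\pi^2/(2\eps^2\det B)$.

With one more real parameter $t$, we impose the equations
\begin{gather}
  c_j=(1+t\eps^2)B(\hat p_j), \qquad j=1,\dots,n, \label{eq:E2}\\
  4\,|T^2|\Re w=\W_0. \label{eq:E3}
\end{gather}

\subsection{Solution of the equations}\label{sec:solve}
Substitute $p_j=\hat p_j+\eps^2v_j$ and divide \eqref{eq:E1} and \eqref{eq:E2}
by $\eps^2$. Together with \eqref{eq:E3} we obtain $3n+1$ real equations for
the $3n+1$ real unknowns $(v,s,t)$. They extend analytically to $\eps=0$,
where they are affine linear. At $\eps=0$, equation \eqref{eq:E3} reads
\begin{equation}\label{eq:sum}
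  s_1+\dots+s_n=\frac{\W_0-2\pi^2}{4\pi^2}>0.
\end{equation}
By \eqref{eq:c} and \eqref{eq:B}, equation \eqref{eq:E2} expresses $v_j$ in
terms of $s$ and $t$. Inserting this into \eqref{eq:E1} gives
\begin{equation}\label{eq:linear}
  t\Re\big(\hat p_j\ell'(\hat p_j)\big)+\beta_0(\hat p_j)
  +\sum_{k=1}^ns_k\beta_1(\hat p_j,\hat p_k)
  -\sum_{\substack{1\leq k\leq n\\ k\neq j}}s_k
  \Re\frac{\ell'(\hat p_j)-\ell'(\hat p_k)}{\overline{\hat p_j-\hat p_k}}=0.
\end{equation}
Here $\beta_0$ and $\beta_1$ collect the contributions of $\lambda$, of $B$,
and of the necks with $k\leq0$. They are continuous for arguments near $1+i$.

We have $\ell'(1+i)=2-2i$ and $\ell''(1+i)=6i$. The unit tangent $\mathbf t$
of the lemniscate at $1+i$ satisfies $\mathbf t^2=-i$. If all $\hat p_j$ tend
to $1+i$ along the lemniscate, the coefficients in the last sum of
\eqref{eq:linear} tend to $\Re(\ell''(1+i)\mathbf t^2)=6$. So
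\eqref{eq:linear} tends to a system of the form
\[ 4t+\beta+\beta'(s_1+\dots+s_n)+6s_j=0, \qquad j=1,\dots,n, \]
with constants $\beta$ and $\beta'$. Together with \eqref{eq:sum}, this system
has a unique solution, in which all $s_j$ are equal and positive.

We fix the rational points $\hat p_j$ so close to $1+i$ that \eqref{eq:sum}
and \eqref{eq:linear} still have a unique solution, with all $s_j>0$. By the
implicit function theorem, \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:E3} have
a solution with $s_j>0$ for all small $\eps$, which is continuous in $\eps$ up
to $\eps=0$.

\subsection{Proof of Theorem~\ref{the:B}}
Along this family of solutions, $\nu=(1+t\eps^2)/(\sqrt2\,\eps)$ is continuous
and tends to infinity as $\eps\to0$. So there are arbitrarily small $\eps$ for
which $\nu\hat p_j\in\Z[i]$ for all $j$. For these $\eps$, equation
\eqref{eq:E2} shows that all $c_j$ lie in $\Gamma'$. The jumps
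$2i\Im(c_j\gamma)$ of $a\gamma+b\bar\gamma$ then lie in $2\pi i\Z$ for
$\gamma\in\Gamma$, and we obtain a map $h$ as in (S2).

On the central circle, $h(\gamma)=\exp(2i\Im(a\gamma))$. The four numbers $\pm
a(P_1)$, $\pm a(P_2)$ are congruent modulo $\Gamma'$. Hence $h$ takes a single
value $h_0=h_0^{-1}$ on $Z$.

Let $\mathcal S$ be the line bundle whose local sections are the pairs
$(r_+(\zeta),r_-(\omega))$ of holomorphic functions that vanish at
$\infty_\pm$ and satisfy $(\zeta-p_j)r_+=\sqrt{m_j}\,r_-$ on the $j$--th neck.
Then $r_+^2d\zeta=r_-^2d\omega$, so $\mathcal S^2\cong K_\Sigma$. The maps
\[ (r_+,r_-)\mapsto\big(r_+(-\zeta),-r_-(-\omega)\big), \qquad
(r_+,r_-)\mapsto\big(-\overline{r_-(\bar\zeta)},\,
\overline{r_+(\bar\omega)}\big) \]
show that $\sigma^*\mathcal S\cong\mathcal S$ and that $\mathcal S$ is
quaternionic. Choose a point $P$ with $|\mu(P)|=1$ in the $\zeta$--sheet, near
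the lemniscate and away from the necks. The fiber of $\mu$ through $P$ is
$\{P,\sigma P,\rho P,\sigma\rho P\}$. Therefore $\cL=\mathcal S(P+\rho P)$
satisfies (S3) and $\cL\otimes\sigma^*\cL\cong K_\Sigma(Z)$.

By Lemma~\ref{lem:BA} the constant $w$ is real, so $4w|T^2|=\W_0<8\pi$.
Proposition~\ref{pro:torus} now yields the required torus in $S^3$. Its
conformal type tends to the square one as $\eps\to0$, because $B\to\Id$. \qed

\section{The Harmonic Case}
\label{sec:harmonic}

We prove Theorem~\ref{the:C} with tori in $\R^4$ whose left normal vector is
harmonic. Their spectral curves are close to the union of a Lam\'e curve and
its mirror image. Lam\'e curves are the basic examples of hyperelliptic
tangential covers whose degree is quadratic in the genus \cite{TV}. For other
degenerations of sinh--Gordon spectral data see \cite{CKS}.

\subsection{Lam\'e curves}
Consider the equation $u''=(n(n+1)\wp+B)u$ with $n$ even. We use the following
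classical facts, see \cite[Chapter~XXIII]{WW} and \cite{Ma}. Its Floquet
solutions are parametrized by a curve $\nu^2=L_n(B)$, where $L_n$ is a
polynomial of degree $2n+1$. Their multiplier $h$ is holomorphic and is
inverted by the hyperelliptic involution, so $h^2=1$ at the roots of $L_n$.
The roots at which $h=1$ are, with their multiplicities, the eigenvalues of
$\mathcal H=\partial^2-n(n+1)\wp$ on the polynomials in $\wp$ of degree at
most $n/2$. For $B\to\infty$,
\[ \log h(\gamma)=\gamma\sqrt B+\frac{n(n+1)}{2\sqrt B}\int_\gamma\wp\,dz
+O(B^{-3/2}). \]
By Legendre's relation, this means that $a\sim\sqrt B$ and $b\sim-w/a$ with
\begin{equation}\label{eq:lame}
  4w|T^2|=2\pi n(n+1).
\end{equation}

\begin{Lem}\label{lem:lame}
  Let the lattice be $\Z+e^{\pi i/3}\Z$, and let $n\equiv4$ modulo $6$. Then
  $L_n$ has at least $n/2+1$ simple roots, $L_n(0)\neq0$, and $h^3=1$ over
  $B=0$.
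\end{Lem}

\begin{proof}
  For this lattice $g_2=0$ and $g_3>0$, so
  \[ -\mathcal H\wp^j=\big(n(n+1)-2j(2j+1)\big)\wp^{j+1}+g_3\,j(j-1)\wp^{j-2}.
  \]
  The exponents $0\leq j\leq n/2$ fall into three residue classes modulo 3 of
  equal size. The operator $-\mathcal H$ permutes the corresponding subspaces
  cyclically. It does so by two upper and one lower bidiagonal matrix, with
  positive entries on both diagonals. Their product is invertible and totally
  non--negative, and its entries next to the diagonal are positive. Such a
  matrix has distinct positive eigenvalues \cite[Chapter~II]{GK}. Hence
  $\mathcal H$ has $n/2+1$ distinct non--zero eigenvalues.

  For $B=0$ the equation is invariant under the rotation by $2\pi/3$. So is
  the pair $\{h,h^{-1}\}$, and therefore $h$ itself. This gives $h^3=1$. If
  $L_n(0)$ were zero, we would get $h=1$, and $0$ would be an eigenvalue of
  $\mathcal H$.
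\end{proof}

The normalized Lam\'e curve $Y$ is thus given by
$y^2=\prod_{j=1}^{2k+1}(B-e_j)$ with distinct $e_j\neq0$ and $2k+1\geq n/2+1$.
Let $P\in Y$ be a point over $B=0$. For the generators $\gamma=1$ and
$\gamma=\tau=e^{\pi i/3}$ we have
\[ \theta_\gamma:=d\log h(\gamma)=p_\gamma(B)\,dB/y \]
with a polynomial $p_\gamma$ of degree $k$ and leading coefficient $\gamma/2$.

Now regard the $e_j$, the number $\tau$, and the lower coefficients of $p_1$
and $p_\tau$ as $4k+2$ complex variables. Near the Lam\'e data, the integrals
of $\theta_1$ and $\theta_\tau$ from $e_1$ to $e_2,\dots,e_{2k+1}$ and to $P$
define a holomorphic map $F_0$ into $\C^{4k+2}$. We take paths that meet $B=0$
only at the endpoint $P$. Let $v_0$ be the value of $F_0$ at the Lam\'e data.
Its entries lie in $\pi i\Z$, except for the two belonging to $P$, which lie
in $\frac{\pi i}3\Z$.

\begin{Lem}\label{lem:isolated}
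  The Lam\'e data are an isolated point of $F_0^{-1}(v_0)$.
\end{Lem}

\begin{proof}
  It suffices to show that every holomorphic arc in $F_0^{-1}(v_0)$ through
  this point is constant. Put $\xi_\gamma=\int_{e_1}\theta_\gamma$, and let a
  dot denote the derivative along the arc at fixed $B$. Then $\dot\xi_\gamma$
  is a single valued odd meromorphic function that vanishes at $P$. The even
  differential
  \[ \Omega=\dot\xi_1\theta_\tau-\dot\xi_\tau\theta_1 \]
  does not change if we hold $\sqrt{B-e_j}$ fixed instead of $B$. So it is
  holomorphic at all finite points. At infinity it equals
  $(-\dot\tau/2+O(1/B))\,dB$. Hence $\Omega=-\frac12\dot\tau\,dB$, and
  evaluation at $P$ gives $\dot\tau=0$ and $\Omega=0$.

  Near infinity, $\xi_\tau$ is therefore a function of $\xi_1$ that is
  constant along the arc. Consequently the proper maps
  $(e^{\xi_1},e^{\xi_\tau})$ on the affine curves all have the same
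  irreducible image. They are injective near infinity, so each of them is the
  normalization of this image. This identifies all the curves along the arc.
  The functions $B$ are even and asymptotic to $\xi_1^2$, so under this
  identification they differ by constants. Their zero $P$ lies in a fixed
  finite fiber of $(e^{\xi_1},e^{\xi_\tau})$. This leaves finitely many
  possibilities for the data, so the arc is constant.
\end{proof}

\subsection{Doubling}
For small $r>0$ let $Y_r=\{|B|\geq r\}\subset Y$. It has two boundary circles.
For a function $\varphi$ put $\varphi^*(B)=\overline{\varphi(r^2/\bar B)}$,
and form $y^*$ from the branch of $y$ at $P$. On $Y_r$ define the odd
differentials
\[ \theta_\gamma^r=\frac{\overline{y(P)}\,Bp_\gamma+y(P)(Bp_\gamma)^*
  +t_\gamma}{y\,y^*}\,\frac{dB}B. \]
For real $t_\gamma$ they are imaginary along the boundary. We choose the real
number $t_\gamma=O(r^2)$ so that their periods around the boundary circles
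vanish. At infinity they have the same leading terms as the $\theta_\gamma$.

Define $F_r$ like $F_0$, using the $\theta_\gamma^r$ and replacing $P$ by the
nearby point $P_r$ with $B=r$. For small $|B|\geq r$ we have
$\theta_\gamma^r-\theta_\gamma=O(r^2/|B|^2)\,dB$, and elsewhere on the paths
the difference is $O(r^2)$. So the continuous maps $F_r$ converge to $F_0$
uniformly near the Lam\'e data. By Lemma~\ref{lem:isolated}, the holomorphic
map $F_0$ has positive local degree there. Hence for small $r$ the equation
$F_r=v_0$ has solutions, which converge to the Lam\'e data as $r\to0$.

For such a solution, $h(\gamma)=\exp\int_{e_1}\theta_\gamma^r$ is single
valued on $Y_r$ and unimodular on the boundary. We restrict $h$ to the lattice
$\Gamma=6(\Z+\tau\Z)$. Then $h=1$ at $e_1$ and at $P_r$.

Let $\Sigma$ be the Schottky double of $Y_r$. It has genus $g=2k+1$. The
functions $\mu=B/r$ and $h$ extend to $\Sigma$ by reflection, and $\mu$ has
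degree 2. Let $\rho$ be the reflection composed with the hyperelliptic
involution. It has no fixed points, and (S2) holds with $\infty_+$ the point
$B=\infty$. By \eqref{eq:lame},
\begin{equation}\label{eq:energy}
  4w|T^2|\to72\pi n(n+1) \qquad\textrm{as } r\to0.
\end{equation}
On a hyperelliptic curve, every function of degree at most $g$ is a rational
function of the function of degree 2. It therefore takes the same value at
$P_r$ and $\rho P_r$, which proves (S1). The function $\varphi=\mu^{-k}y/y^*$
is odd and unimodular on the boundary. It extends to a function of degree
$g+1$ with $\varphi\circ\rho=-1/\bar\varphi$. So $\cL=\varphi^*\mathcal O(1)$
satisfies (S3).

\subsection{Proof of Theorem~\ref{the:C}}
Apply Lemma~\ref{lem:BA} to these data. The potential $q$ has no zeros. If
$q(z)=0$, then $\mu\psi_2$ would be a section of $\cL_z$ that vanishes at
$\infty_-$, hence a multiple of $\psi_1$. This is impossible, because
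$\psi_2/\psi_1$ takes antipodal values at $P_r$ and $\rho P_r$.

Since $\mu\sim a^2/r$ at $\infty_+$, comparison of the expansions gives
\[ \partial\psi_1=\alpha\psi_1-\frac rq\,\mu\,\psi_2, \qquad
\dbar\psi_2=\bar\alpha\psi_2+\frac r{\bar q}\,\mu^{-1}\psi_1 \]
for a function $\alpha$ on $T^2$. Together with $D\psi=0$, these equations say
that $\psi$ is parallel for the connections
$\nabla+(\mu-1)A^{(1,0)}+(\mu^{-1}-1)A^{(0,1)}$. Here $\nabla$ is a
quaternionic connection on the line bundle with $\nabla''=D$, whose Hopf
fields have norms $|A|=r/|q|$ and $|Q|=|q|$. The connections are flat, because
for generic $\mu$ they have two independent parallel sections. Thus $\nabla$
is a Willmore connection in the sense of \cite[Section~6.4]{Bo}. It is
trivial, with parallel section $\psi_0=\psi(\cdot,P_r)$. By
\cite[Lemma~6.4]{Bo}, the map $N\colon T^2\to S^2$ defined by
$J\psi_0=\psi_0N$ is harmonic. The two type components of $dN$ satisfy
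$|dN'|=2|A|$ and $|dN''|=2|Q|$.

Define $f\colon T^2\to\HH$ by $\psi(\cdot,e_1)=\psi_0f$. With
$\mu=e_1/r\neq1$ we have
\[ \psi_0\,df=\big((1-\mu)A^{(1,0)}+(1-\mu^{-1})A^{(0,1)}\big)\psi(\cdot,e_1).
\]
This form has no zeros, and $*df=N\,df$. So $f$ is a conformal immersion with
harmonic left normal $N$, and its bundle $V/L$ is the one defined by $D$. It
has trivial normal bundle, spectral genus $g$, and energy $4w|T^2|$. It is not
Euclidean minimal with planar ends, since the Hopf field $Q$ of such a surface
vanishes at the ends \cite[Lemmas~6.6 and~A.1]{Bo}.

By \cite[Lemma~6.3]{Bo}, $f$ is constrained Willmore with a multiplier for
which $2{*}Q+\eta$ takes values in the line $\infty$. Let $H$ be defined by
$dN'=-df\,H$. In the frame of \cite[Sections~6.2 and~6.3]{Bo}, the formula for
$2{*}Q$ shows that the only non--zero entry of $\eta$ is $-\frac12H{*}dN''$.
Hence $|\kappa|=\frac12|dN'||dN''|=2r$, and $\|\eta\|\leq1$ for small $r$.
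Finally, $g\geq n/2+1$ gives $72\pi n(n+1)<288\pi g^2$. By \eqref{eq:energy}
we get $\W\leq1000\,g^2$ for small $r$. As $n$ can be arbitrarily large, this
proves the theorem. \qed

\end{document}
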